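# One Counterexample Suffices: A Short Proof that Potential Games are Necessary in Cost Sharing

Claude

*Autonomous unpublished manuscript*

**Abstract.** We revisit the question of which rules for sharing cost or revenue guarantee a pure Nash equilibrium. Gopalakrishnan, Marden, and Wierman proved that, for any fixed set of local welfare functions, these rules are exactly the generalized weighted Shapley values of the welfare actually distributed, all with a common weight system. We give a short proof of their theorem in its full generality. By Gordan's theorem, either the rules satisfy a weighted form of the balanced contributions property, or some integer combination of the corresponding constraint vectors is strictly positive. In the second case we build a game in which the players stand on a circle and one of them always gains by stepping forward. This game replaces all the counterexamples of the original proof.

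## 1. Introduction.

When self-interested agents share resources, the rule that divides the cost or revenue of each resource determines whether their choices can be stable. The Shapley value (Shapley [14]) guarantees a pure Nash equilibrium, and so do its variants with weights and priorities. It is natural to ask whether any other rule does.

Chen et al. [1] and Marden and Wierman [11] found particular welfare functions for which no other budget-balanced rule works. Gopalakrishnan et al. [5] then settled the question for every set of welfare functions, without assuming budget-balance. Their necessity proof takes thirteen lemmas and six families of counterexamples. It develops an inclusion-exclusion principle to isolate single coalitions, and its longest step classifies the sign patterns that can occur around a cycle of players.

### Our contribution.

We give a new proof of the main theorem of [5]. Necessity takes two steps.

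1. If equilibria always exist, then every nonempty set of players admits nonnegative multipliers, not all zero, that equalize the effects of its members on one another's shares (Proposition 1). The proof uses one game.
2. These multipliers yield the priority classes and the weights, and force the generalized weighted Shapley formula (Proposition 2).

Apart from Möbius inversion, the only result we use without proof is Gordan's theorem on linear inequalities. We also include the short proof of sufficiency.

## 2. Model.

We use the model of [5]. Let $N=\{1,\dots,n\}$ be the set of players, and let $\mathbb W$ be any set, finite or infinite, of *local welfare functions* $W:2^N\to\mathbb R$. Each $W\in\mathbb W$ has a *distribution rule* $f^W:N\times 2^N\to\mathbb R$. Here $f^W(i,S)$ is the share of player $i$ when the set of users is $S$, and $f^W(i,S)=0$ for $i\notin S$. Shares may have either sign. The welfare that the rule actually distributes is

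$$W'(S)=\sum_{i\in N}f^W(i,S). \tag{1}$$

The rule is *budget-balanced* if $W'=W$, which we do not assume.

A game consists of a finite set $R$ of resources, a function $W_r\in\mathbb W$ for each $r\in R$ (repetitions are allowed), and a nonempty action set $\mathcal A_i\subseteq 2^R$ for each player. In an action profile $a$, the users of $r$ are $\{a\}_r=\{i:r\in a_i\}$, and player $i$ has utility

$$U_i(a)=\sum_{r\in a_i}f^{W_r}(i,\{a\}_r).$$

A profile is a *(pure Nash) equilibrium* if no player can strictly increase her utility by changing only her own action. The class of all these games is denoted by $\mathcal G(N,f^{\mathbb W},\mathbb W)$.

## 3. Basis representations.

By Möbius inversion, each function $V:2^N\to\mathbb R$ has unique coefficients $q^V_T$ such that

$$V(S)=\sum_{T\subseteq S}q^V_T\ \text{ for all } S\subseteq N,\qquad\text{namely}\qquad q^V_T=\sum_{L\subseteq T}(-1)^{|T|-|L|}V(L). \tag{2}$$

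A *weight system* $\omega=(\lambda,\Sigma)$ consists of weights $\lambda_1,\dots,\lambda_n>0$ and an ordered partition $\Sigma=(S_1,\dots,S_m)$ of $N$ (Kalai and Samet [9]). For nonempty $T\subseteq N$, put

$$\operatorname{lev}(T)=\min\{\ell:T\cap S_\ell\neq\emptyset\},\qquad \overline T=T\cap S_{\operatorname{lev}(T)},\qquad \lambda(\overline T)=\sum_{j\in\overline T}\lambda_j.$$

We also set $\overline\emptyset=\emptyset$. The *generalized weighted Shapley value* of $V$ is the rule

$$f^V_{GWSV}[\omega](i,S)=\sum_{T\subseteq S:\ i\in\overline T}\frac{\lambda_i}{\lambda(\overline T)}\,q^V_T. \tag{3}$$

The *generalized weighted marginal contribution* rule of [5] gives a player $i\in S_\ell$ the share

$$f^V_{GWMC}[\omega](i,S)=\lambda_i\big(V(S^{\ge\ell})-V(S^{\ge\ell}\setminus\{i\})\big),\qquad S^{\ge \ell}=S\cap(S_\ell\cup\dots\cup S_m). \tag{4}$$

## 4. Results and discussion.

### 4.1. Characterization by generalized weighted Shapley values.

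**Theorem 1** (Gopalakrishnan et al. [5, Theorem 1]). *Let $\mathbb W$ be any set of local welfare functions. Every game in $\mathcal G(N,f^{\mathbb W},\mathbb W)$ has an equilibrium if and only if there is a single weight system $\omega$ such that*

$$f^W=f^{W'}_{GWSV}[\omega]\qquad\text{for all }W\in\mathbb W,$$

*where $W'$ is given by (1).*

The map $W\mapsto W'$ is the one called $g_{SV}$ in [5]. We prove necessity in Appendix A and sufficiency in Appendix C. The latter constructs a lexicographic potential, so if every game in the class has an equilibrium, then every game in the class has such a potential.

### 4.2. Characterization by generalized weighted marginal contributions.

The second characterization of [5] follows by rescaling coefficients; see Appendix B.

**Theorem 2** (Gopalakrishnan et al. [5, Theorem 2]). *Every game in $\mathcal G(N,f^{\mathbb W},\mathbb W)$ has an equilibrium if and only if there is a weight system $\omega$ such that $f^W=f^{W''}_{GWMC}[\omega]$ for all $W\in\mathbb W$. Here $W''$ is defined by $q^{W''}_\emptyset=0$ and $q^{W''}_T=q^{W'}_T/\lambda(\overline T)$ for $T\ne\emptyset$.*

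### 4.3. Limitations and extensions.

Like the original proof, ours needs actions that contain many resources. When each player selects only one resource, other rules can guarantee an equilibrium (Marden and Wierman [10]). Our counterexample gives a player up to $n+1$ actions, while those of [5] use at most two. This does not affect Theorem 1, which concerns all games.

Propositions 1–3 form a cycle of implications. They therefore also show that guaranteed equilibrium existence is equivalent to a linear condition: for every nonempty $M\subseteq N$, the system (5) below has a nonzero nonnegative solution.

## 5. Prior work in noncooperative cost sharing games.

The closest work is Gopalakrishnan et al. [5]; see also the thesis of Gopalakrishnan [3]. We know of no other proof of the full theorem. It was preceded by the worst-case characterizations in [1, 11], and by a characterization for budget-balanced rules and strictly submodular welfare (Gopalakrishnan et al. [4]).

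Our game borrows a device from [5]: an array of resources in which one player picks a row, another picks a column, and the rest are held fixed. The arrays there are $2\times2$. Using copies of resources to realize integer linear combinations appears both in [5] and in the work of Harks and Klimm [7] on weighted congestion games. The pigeonhole use of a cyclic counter with a spare state is familiar from self-stabilizing rings (Dijkstra [2]). Appendices B and C restate arguments from [5], whose potential extends that of Hart and Mas-Colell [8].

With equal multipliers, condition (5) is the balanced contributions property of Myerson [13]. With positive multipliers, it is the weighted version found in Hart and Mas-Colell [8]. These properties are known to characterize the Shapley and weighted Shapley values, and Proposition 2 adapts this fact to multipliers that may vanish. Monderer and Shapley [12] and Ui [15] relate the existence of an exact potential to the Shapley value.

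The new step is Proposition 1, which derives balanced contributions directly from the existence of equilibria.

## 6. Proof sketch of Theorem 1.

Consider the effect that player $j$ has on the share of player $i$ by joining a resource. Under a weighted Shapley value, this effect divided by $\lambda_i$ equals the effect of $i$ on $j$ divided by $\lambda_j$. These are homogeneous linear equations in the unknowns $\mu_i=1/\lambda_i$.

Suppose the equations have no nonzero nonnegative solution. Gordan's theorem then gives a combination of them in which every $\mu_k$ has a positive coefficient. We place the players on a circle with $n+1$ positions and arrange that player $k$ gains exactly this coefficient by stepping forward without overtaking anyone. Some position is always vacant, so some player can always take such a step.

**Example 1.** *Restrict the rule $f_4^W$ from the running example of [5] to its first three players. Alone, they receive $5$, $3$, and $0$. In the pairs $\{1,2\}$, $\{1,3\}$, and $\{2,3\}$ they receive $(4,2)$, $(4,-2)$, and $(1,-1)$. The equations for these pairs are*

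$$-\mu_1+\mu_2=0,\qquad-\mu_1+2\mu_3=0,\qquad-2\mu_2+\mu_3=0.$$

*Combining them with coefficients $-3,2,-3$ gives $\mu_1+3\mu_2+\mu_3=0$. Let $x_k$ be the position of player $k$, and let $[z]\in\{0,1,2,3\}$ be the residue of $z$ modulo $4$. Up to constants, our game has utilities*

$$U_1=3[x_1-x_2]-2[x_1-x_3],\quad U_2=3[x_1-x_2]+6[x_2-x_3],\quad U_3=-4[x_1-x_3]+3[x_2-x_3].$$

*The lowest-numbered player just behind a vacant position gains $1$, $3$, or $1$ by stepping into it. Hence there is no equilibrium.*

So if equilibria always exist, the equations have a nonzero nonnegative solution. Its support is the last class of $\Sigma$, and the reciprocals of its positive entries are the weights of that class. Repeating this with the remaining players gives the whole weight system.

## Appendix A. Proof of Theorem 1.

Necessity follows from Propositions 1 and 2. Sufficiency is Proposition 3 in Appendix C.

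**Notation.** For $W\in\mathbb W$, $S\subseteq N$, and distinct $i,j\in S$, let

$$\Delta^W_{ij}(S)=f^W(i,S)-f^W(i,S\setminus\{j\}).$$

A *balancing vector* for a nonempty set $M\subseteq N$ is a nonzero vector $\mu\in\mathbb R^M_{\ge0}$ such that

$$\mu_i\,\Delta^W_{ij}(S)=\mu_j\,\Delta^W_{ji}(S)\qquad\text{for all }W\in\mathbb W,\ S\subseteq N,\text{ and distinct }i,j\in S\cap M. \tag{5}$$

The set $S$ may contain players outside $M$.

**Gordan's theorem** (Gordan [6]). *Let $B\subseteq\mathbb R^M$. If no nonzero $\mu\in\mathbb R^M_{\ge0}$ is orthogonal to every vector in $B$, then some finite real linear combination of vectors in $B$ has all its coordinates strictly positive.*

This is usually stated for finite $B$. The general case follows by replacing $B$ with a finite subset that has the same span.

### A.1. A necessary condition.

**Proposition 1.** *If every game in $\mathcal G(N,f^{\mathbb W},\mathbb W)$ has an equilibrium, then every nonempty $M\subseteq N$ has a balancing vector.*

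*Proof.* Index the equations (5) by tuples $e=(W,S,i,j)$ with $i,j\in S\cap M$ and $i<j$. Equation $e$ says that $\mu$ is orthogonal to the vector $b^e\in\mathbb R^M$ given by

$$b^e_i=\Delta^W_{ij}(S),\qquad b^e_j=-\Delta^W_{ji}(S),\qquad b^e_k=0\ \text{ for }k\ne i,j.$$

Suppose $M$ has no balancing vector. By Gordan's theorem, there are a finite set $E$ of tuples and numbers $c_e$ such that

$$\sum_{e\in E}c_e\,b^e_k>0\qquad\text{for every }k\in M. \tag{6}$$

The inequalities are strict, so we may take the $c_e$ to be rational and then, after scaling, integers. We construct a game with no equilibrium.

*The game.* Let $P=\{0,1,\dots,n\}$ be a set of *positions*, and let $[z]\in P$ denote the residue of an integer $z$ modulo $n+1$. Fix an integer $K>n\max_{e\in E}|c_e|$. For each $e=(W,S,i,j)\in E$ and each $(u,v)\in P^2$, create

$$K+c_e\,[u-v]$$

resources with welfare function $W$ and label $(e,u,v)$. This number is a positive integer.

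Each player $k\in M$ chooses a position $x_k\in P$. The resources labeled $(e,u,v)$ are then used

- by $i$ if and only if $x_i=u$,
- by $j$ if and only if $x_j=v$,
- always by the players in $S\setminus\{i,j\}$, and never by the players outside $S$.

The set of resources used by a player in $M$ depends only on her own position, and these sets are her actions. Each player outside $M$ has a single action. This defines a game in $\mathcal G(N,f^{\mathbb W},\mathbb W)$, and each of its action profiles arises from some $x\in P^M$.

*The utilities.* Fix $e=(W,S,i,j)\in E$ and consider only the resources created for $e$. Every row and every column of the array $(K+c_e[u-v])_{u,v\in P}$ has the same sum, $C_e=\sum_{z\in P}(K+c_ez)$. So player $i$ uses exactly $C_e$ of these resources, wherever she stands. On the $K+c_e[x_i-x_j]$ resources labeled $(e,x_i,x_j)$ the set of users is $S$, and on her other resources it is $S\setminus\{j\}$. The same reasoning applies to $j$. Hence, from these resources,

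$$
\begin{aligned}
i\text{ receives }\quad& C_e\,f^W(i,S\setminus\{j\})+\big(K+c_e[x_i-x_j]\big)\,b^e_i,\\
j\text{ receives }\quad& C_e\,f^W(j,S\setminus\{i\})-\big(K+c_e[x_i-x_j]\big)\,b^e_j.
\end{aligned}\tag{7}
$$

What any other player receives from them does not depend on her own position.

*A profitable deviation.* Let $x\in P^M$. At least one and at most $n$ of the $n+1$ positions are occupied, so there is an occupied position $p$ such that $[p+1]$ is vacant. Let $k\in M$ be the lowest-numbered player at $p$, and move her to $[p+1]$. For each $e=(W,S,i,j)\in E$, her utility from the resources of $e$ changes by exactly $c_eb^e_k$:

- If $k=i$, then $x_j\ne[p+1]$ because that position was vacant. So $[x_i-x_j]\neq n$, and the move raises this residue by one. Apply the first line of (7).
- If $k=j$, then $x_i\ne p$ because $i<k$. So $[x_i-x_j]\ne0$, and the move lowers this residue by one. Apply the second line of (7).
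- Otherwise the change is zero, and so is $b^e_k$.

Her total gain is $\sum_{e\in E}c_eb^e_k$, which is positive by (6). Thus no profile is an equilibrium, a contradiction. ∎

### A.2. Construction of the weight system.

**Proposition 2.** *If every nonempty $M\subseteq N$ has a balancing vector, then there is a weight system $\omega$ such that $f^W=f^{W'}_{GWSV}[\omega]$ for all $W\in\mathbb W$.*

*Proof.* Choose a balancing vector for $N$ and remove its support from $N$. Repeat with the set of remaining players until none is left. List the supports in reverse order of removal as $\Sigma=(S_1,\dots,S_m)$. For each $\ell$ we then have a balancing vector $\mu^\ell$ for $S_1\cup\dots\cup S_\ell$ whose support is $S_\ell$. Put $\lambda_i=1/\mu^\ell_i$ for $i\in S_\ell$, and let $\omega=(\lambda,\Sigma)$.

Now fix $W\in\mathbb W$, and let $d_i(T)$ be the coefficients (2) of the function $f^W(i,\cdot)$, so that

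$$f^W(i,S)=\sum_{T\subseteq S}d_i(T). \tag{8}$$

If $i\notin T$, then $f^W(i,\cdot)$ vanishes on all subsets of $T$, so $d_i(T)=0$. By (1) and the linearity of (2), we have $\sum_{i\in N}d_i(T)=q^{W'}_T$.

It follows from (8) that $\Delta^W_{ij}(S)=\sum_{\{i,j\}\subseteq T\subseteq S}d_i(T)$. For distinct $i,j\in S_1\cup\dots\cup S_\ell$, equation (5) therefore reads

$$\sum_{\{i,j\}\subseteq T\subseteq S}\big(\mu^\ell_i\,d_i(T)-\mu^\ell_j\,d_j(T)\big)=0\qquad\text{for all }S\supseteq\{i,j\}.$$

By induction on $|S|$, every summand vanishes:

$$\mu^\ell_i\,d_i(T)=\mu^\ell_j\,d_j(T)\qquad\text{for all }T\supseteq\{i,j\}. \tag{9}$$

Take a nonempty $T$ and fix $i\in\overline T$. Any other $j\in T$ lies in a class $S_\ell$ with $\ell\ge\operatorname{lev}(T)$, so (9) applies with this $\ell$.

- If $j\in\overline T$, then $i\in S_\ell$ as well, and (9) gives $d_j(T)/\lambda_j=d_i(T)/\lambda_i$.
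- If $j\notin\overline T$, then $\mu^\ell_i=0<\mu^\ell_j$, and (9) gives $d_j(T)=0$.

Thus the numbers $d_j(T)$ vanish outside $\overline T$, are proportional to $\lambda_j$ on $\overline T$, and sum to $q^{W'}_T$. Hence $d_j(T)=\lambda_j\,q^{W'}_T/\lambda(\overline T)$ for $j\in\overline T$. Substituting into (8) gives (3) with $V=W'$. ∎

## Appendix B. Proof of Theorem 2.

Let $i\in S_\ell$ and $T\subseteq S$. Then $i\in T\subseteq S^{\ge\ell}$ holds exactly when $i\in\overline T$. Expanding (4) by (2), we get

$$f^{W''}_{GWMC}[\omega](i,S)=\lambda_i\sum_{T\subseteq S:\ i\in\overline T}q^{W''}_T=f^{W'}_{GWSV}[\omega](i,S).$$

So the conditions in Theorems 1 and 2 coincide. ∎

## Appendix C. The potential function.

**Proposition 3.** *If there is a weight system $\omega$ such that $f^W=f^{W'}_{GWSV}[\omega]$ for all $W\in\mathbb W$, then every game in $\mathcal G(N,f^{\mathbb W},\mathbb W)$ has an equilibrium.*

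*Proof.* Fix a game. For $1\le \ell\le m$, define

$$\Phi_\ell(a)=\sum_{r\in R}\ \sum_{\substack{\emptyset\ne T\subseteq\{a\}_r\\ \operatorname{lev}(T)=\ell}}\frac{q^{W_r'}_T}{\lambda(\overline T)}.$$

Suppose a player $i\in S_\ell$ changes her action. Only terms with $i\in T$ can appear or disappear. Such sets $T$ have level at most $\ell$, so $\Phi_{\ell+1},\dots,\Phi_m$ do not change.

The terms of $\Phi_\ell(a)$ with $i\in T$ correspond exactly to the sets $T\subseteq\{a\}_r$ with $i\in\overline T$. By (3), they sum to $U_i(a)/\lambda_i$. So $\Phi_\ell$ changes by $1/\lambda_i$ times the change in $U_i$.

Every profitable deviation therefore strictly increases $(\Phi_m,\dots,\Phi_1)$ in the lexicographic order. There are finitely many profiles, and any profile that maximizes this vector is an equilibrium. ∎
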